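# Three-Domain Order of Ising Dipoles on Hexagonal Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perpendicular Ising dipoles on hexagonal pieces of the triangular lattice are treated rigorously, with open boundaries and the full $1/r^3$ coupling. Every array with at least 61 spins is shown to have exactly four ground states, each made of three rhombic stripe domains. The three-domain structure is proved to persist below a temperature that does not depend on the size. The low-temperature phase therefore has long-range order and is not a line of critical points. Its staggered magnetizations are near $\pm1/3$ and its Binder cumulants near $2/3$. In this phase, plaquette cluster Monte Carlo needs a time exponential in the side of the array to reach equilibrium.

---

Magnetic nanocolumns can be arranged in regular arrays, where their moments point up or down and interact through stray fields. On the triangular lattice these couplings are frustrated, and the shape of the sample can decide how it orders. Rößler [1] simulated hexagonal arrays with a cluster Monte Carlo (MC) method and found signs of a transition near $T=0.18$. The Binder cumulants merged instead of crossing, and a line of critical points at low temperature remained a possibility. Smerald and Mila [2] later used periodic boundaries and found a first-order transition into a single stripe domain at $T=0.1845(10)$. For open hexagons, Kireev et al. [3] found a minimal configuration with three domains.

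These results are numerical. Reflection positivity gives exact ground states for perpendicular dipoles on the square lattice [4], but not for these arrays. Long-range contour arguments [5] use spin reversal to erase a domain, which cannot turn one stripe direction into another. The extension of Pirogov–Sinai theory in Ref. [6] requires a faster decay than $r^{-3}$.

The first aim of this paper is to prove the three-domain structure for the arrays of Ref. [1] and all larger ones, at zero and at positive temperature. The second is to show what this structure implies for the cluster method.

Let $e_1,e_2,e_3$ be unit vectors at $120^\circ$, with $e_1$ horizontal. The array $\Lambda$ consists of the $N=3L^2+3L+1$ sites $x=\sum_i a_ie_i$ with $a_i\in\{0,\dots,L\}$. Its energy is

$$H(\sigma)=\tfrac12\sum_{x,y}v(x-y)\sigma_x\sigma_y,\qquad v(x)=|x|^{-3},\quad v(0)=0 .\tag{1}$$

Ref. [1] has $4\le L\le31$. We write $\beta=1/T$, and $c,C$ denote positive constants independent of $L$ and $T$.

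A *stripe* is one of the six configurations that are constant along one lattice direction and alternate along the other two. Let $\tau^\alpha$ be the stripe parallel to $e_\alpha$ with $\tau^\alpha_0=1$. The observables of Ref. [1] are

$$m^\alpha=\frac1N\sum_x\tau^\alpha_x\sigma_x,\qquad \chi^\alpha=\frac NT\langle (m^\alpha)^2\rangle,\qquad U^\alpha=1-\frac{\langle (m^\alpha)^4\rangle}{3\langle (m^\alpha)^2\rangle^2}.$$

Represent each site with $\min_i a_i=0$ and put $\sigma^*_x=(-1)^{a_1+a_2+a_3}$. On the rhombus spanned by two of the $e_i$, this is the stripe parallel to the third. Reversing $\sigma^*$ on any subset of the three rhombi gives a set $\mathcal P_+$ of eight patterns. (Shared sites are assigned to the rhombi by a fixed rule.) Their images under $x\to-x$ form $\mathcal P_-$. Let $d(\sigma)$ be the Hamming distance from $\sigma$ to $\mathcal P_+\cup\mathcal P_-$, and let $\Delta H=H(\sigma)-H(\sigma^*)$.

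**Theorem 1.** *For every $L\ge4$ the ground states of (1) are the four configurations $x\mapsto\pm\sigma^*_{\pm x}$. All other configurations have $\Delta H\ge0.02$. Moreover, $d(\sigma)\le CL\,\Delta H$.*

**Theorem 2.** *There is $T_0>0$ such that, for all $T\le T_0$ and $L\ge4$,*

$$\big\langle e^{\,c\,d(\sigma)/(TL)}\big\rangle\le e^{CL}.\tag{2}$$

*Consequently, as $T\to0$ and $L\to\infty$ in any manner,*

$$\big\langle(|m^\alpha|-\tfrac13)^2\big\rangle=O(T^2+L^{-2}),\quad \chi^\alpha=\frac N{9T}\big[1+O(T+L^{-1})\big],\quad U^\alpha=\tfrac23-O(T^2+L^{-2}).$$

A single domain of random direction would give $U^\alpha=0$. At high temperature Dobrushin's condition gives $\langle(m^\alpha)^2\rangle=O(1/N)$, so Theorem 2 also establishes a finite-temperature transition for these arrays.

We begin with the Fourier transform $\hat v(k)$. Put

$$k_i=k\cdot e_i,\quad c_i=\cos\tfrac{k_i}2,\quad u=c_1c_2c_3,\quad y_1=c_2c_3\ \text{(cyclically)},\quad p=\textstyle\sum_i y_i^2 .$$

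Then $\sum_ic_i^2=1+2u$, $-\frac18\le u\le1$ and $3u^2\le p\le3$. At the stripe wave vectors $M$ we have $u=p=0$. Let $F=\hat v-\hat v(M)$.

**Lemma 1.** *$F=\sum_{m,n}F_{mn}u^mp^n$ with $F_{00}=0$, all $F_{mn}\ge0$, and $\sum F_{mn}3^n<\infty$.*

*Proof.* Since $r^{-3}$ is a positive superposition of Gaussians, consider $\Theta=\sum_xe^{-t|x|^2+ik\cdot x}$. For $x=\sum n_ie_i$ and $s=\sum n_i$ we have $\frac32|n|^2=|x|^2+\frac12s^2$. Let $\Theta_0$ be the part of $\Theta$ with $s\equiv0 \pmod 3$, and let $\Theta_1=\Theta-\Theta_0$.

Let $\vartheta_3(\kappa)$ and $\vartheta_2(\kappa)$ be the sums of $e^{-3tn^2/2+in\kappa}$ over $n\in\mathbb Z$ and $n\in\mathbb Z+\frac12$. With $g(s)=\sum_{m\in\mathbb Z}e^{-t(s+3m)^2/2}$,

$$\prod_i\vartheta_3(k_i)=g(0)\Theta_0+g(1)\Theta_1,\qquad \prod_i\vartheta_2(k_i)=g(\tfrac32)\Theta_0+g(\tfrac12)\Theta_1 .$$

The periodized Gaussian $g$ decreases strictly on $[0,\frac32]$. Hence $\Theta$ is a positive combination of these two products.

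By Jacobi's product formula, $\vartheta_3(k_i)$ and $\vartheta_2(k_i)/c_i$ are positive multiples of products of factors $1+ac_i^2$ with $a>0$ (compare [7]). Also

$$\prod_i(1+ac_i^2)=1+a(1+2u)+a^2p+a^3u^2 .$$

Thus $\Theta-\Theta(M)$ has nonnegative coefficients and no constant term. Integrate over $t$. Tonelli's theorem at $k=0$, where $(u,p)=(1,3)$, gives convergence. ∎

Write $F=\Phi(p)+uA(p)+u^2W(u,p)$. We need a few values of these functions.

Put $s=c_1$ and $t=\cos\frac{k_2-k_3}2$. Then $y_1=(s+t)/2$, $u=sy_1$ and $p=y_1^2+O(s^2)$. Poisson summation along horizontal rows gives $\hat v=w_0+2\sum_{n\ge1}w_nT_n(t)$, with Chebyshev polynomials $T_n$ and

$$w_n=\frac4{\sqrt3\,n}\sum_{j\in\mathbb Z}(-1)^{jn}|k_1+2\pi j|\,K_1\!\big(\tfrac{\sqrt3}2n|k_1+2\pi j|\big).$$

At $s=0$, only $w_n$ with even $n$ and $w_n'=\partial_sw_n$ with odd $n$ survive. With $\xi=\pi\sqrt3/2$ and sums over odd $l\ge1$, they are

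$$w_n=\frac{8\pi}{\sqrt3\,n}\sum_l lK_1(nl\xi),\qquad w_n'=8\pi\sum_l(-1)^{(l-1)/2}\,lK_0(nl\xi).$$

Expanding to first order in $s$ at fixed $y_1$ yields

$$\Phi(\tfrac{t^2}4)=2\sum_{n\text{ even}}w_n[T_n(t)-T_n(0)],\qquad A(\tfrac{t^2}4)=\frac4t\Big[\sum_{n\text{ odd}}w_n'T_n(t)-\sum_{n\text{ even}}w_nT_n'(t)\Big].$$

By analyticity these identities hold up to $t^2=12$, where the terms of each sum still fall by a factor greater than 3. The leading coefficients are

$$w_2=0.0179987,\quad w_4=2.675\cdot10^{-5},\quad w_6=6.24\cdot10^{-8},\quad w_8=1.7\cdot10^{-10},$$

$$w_1'=1.19902,\quad w_3'=3.100\cdot10^{-3},\quad w_5'=1.046\cdot10^{-5},\quad w_7'=3.84\cdot10^{-8},\quad w_9'=1.5\cdot10^{-10}.$$

To within one unit in the last digit, the series give

$$\begin{gathered}F_{01}=0.28628,\quad F_{02}=0.00675,\quad \Phi(3)=0.9274,\\ F_{10}=4.4728,\quad F_{11}=0.1816,\quad A(3)=5.123 .\end{gathered}\tag{3}$$

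In particular, $\sum_{n\ge3}F_{0n}3^n<0.0081$ and $\sum_{n\ge2}F_{1n}3^n<0.107$.

Next let $Z=\hat v(0)=6\zeta(\frac32)L(\frac32,\chi_{-3})=11.034176$. Summing $\hat v$ over the points dual to the triangular sublattices of index 4, 3 and 7 gives $\hat v(M)=-Z/6$ and the values of $F$ below. The bounds on $W$ then follow from (3).

| point | $(u,\,p/3)$ | $F$ | $W$ |
|---|---|---|---|
| $0$ | $(1,1)$ | $7Z/6$ | $<6.83$ |
| $K$ (order 3) | $(-\frac18,\frac1{16})$ | $Z(\frac1{2\sqrt3}-\frac13)$ | $>1.065$ |
| $O$ (order 7) | $(\frac18,\frac18)$ | $Z/(6\sqrt7)$ | $<1.23$ |

The function $W$ is a positive combination of monomials $\mu=u^l(p/3)^n$. Each of them obeys

$$\mu(k)\ge2\mu(K)-\mu(O)-\tfrac1{64}\qquad\text{for all }k.$$

This is clear for $\mu=1$. For the other monomials with even $l$, the right side is nonpositive. For odd $l$, use $\mu(K)<0$ and $\mu\ge-\mu(O)$, which holds because $u<0$ implies $p\le\frac13$. Summing over the monomials gives

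$$W\ge0.79\quad\text{for all }k.\tag{4}$$

We now split $F$ into parts that can be estimated on the lattice. Put $z_i=(y_i-c_i/2)^2$, so that $z_1=[1+\cos(k_2-k_3)]/8$, and let $\psi(z)=\Phi(z)/z$. Write $\|\cdot\|$ for the sum of the absolute Fourier coefficients. Then

$$F=F_{10}\,u+\sum_iy_i^2\psi(z_i)+(F_{11}+F_{02})\,up+u^2(W+W_1)+uY,\tag{5}$$

with $0\le W_1\le0.16$ and $\|Y\|\le0.02$.

To see this, use for $n\ge2$ the identities

$$up^n=\tfrac52u^2p^{n-1}+u\,(p-\tfrac52u)\,p^{n-1},$$

$$p^n-\sum_iy_i^2z_i^{n-1}=\Big(p^n-\sum_iy_i^{2n}\Big)+u\sum_i\big(y_i^2-\tfrac u4\big)\sum_{a+b=n-2}y_i^{2a}z_i^b .$$

In each identity the first term goes into $u^2W_1$ and the second into $uY$. The one exception is the second identity at $n=2$, which we write as $up+u^2(\frac54+4u)$. The bracket $p^n-\sum_i y_i^{2n}$ lies between $0$ and $3^nu^2$. The norms are $\|u\|=\|y_i^2\|=1$, $\|p\|=3$, $\|z_i\|=\frac14$ and $\|p-\frac52u\|=\frac12$. Hence $W_1\le\frac56(0.107)+0.069$ and $\|Y\|\le0.107/6+5(0.0081)/27$.

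We can now prove Theorem 1. Extend $\sigma$ by zero outside $\Lambda$, and regard functions of $k$ as convolution operators. Then $H=\frac12N\hat v(M)+\frac12(\sigma,F\sigma)$. Let $h_x$ and $h'_x$ be the sums of the spins at distances $1$ and $\sqrt3$ from $x$. We have

$$q:=4u\sigma=\sigma+\tfrac12h,\qquad 16\,p\sigma=2\sigma+10q+h' .$$

Call a bond *frustrated* if its spins are equal, and *satisfied* if they are opposite. Let $\delta$ be twice the number of triangles with three equal spins, plus the number of frustrated boundary bonds. Summing over triangles gives $(\sigma,q)=1+\delta$. The first term of (5) therefore contributes $F_{10}\delta/8\ge0.559\,\delta$ to $\Delta H$.

Put $Q=(q,q)$. The value $q_x$ is a half-integer at the six corners and at their six radial outer neighbours, and an integer elsewhere. Thus $\sum|q_x|\le Q+3$. Also $|2\sigma_x+h'_x|$ is at most 4 at these twelve sites and at most 8 elsewhere. It follows that $(q,p\sigma)\ge Q/8$.

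For $\sigma^*$ the field $q^*$ vanishes except at thirteen sites:

- It equals $1$ at the centre.
- It equals $\frac12$ at each corner $-Le_i$ and at its outer neighbour.
- It equals $-\frac12(-1)^L$ at each corner $Le_i$ and $\frac12(-1)^L$ at its outer neighbour.

So $Q^*=4$ and $\sum|q^*_x|=7$. In $(q^*,2\sigma^*+h')$ the centre contributes $-4$, and the two kinds of corner pair contribute $-1$ and $-3$ each. This gives $(q^*,p\sigma^*)=\frac32$.

Let $L\ge4$. For a polynomial $\mu$ in $u,p$ of degree at most two, $(q^*,\mu q^*)$ is four times the mean of $\mu$ over $k$. Indeed, its kernel has range below 4, and the cross terms of the corner pairs cancel. The means of $u$, $p/3$, $u^2$ and $(p/3)^2$ are $\frac14$, $\frac14$, $\frac5{32}$ and $\frac{25}{192}$. Every monomial of degree at least two is bounded by $u^2$, by $(p/3)^2$, or by their average. Hence $(q^*,\mu q^*)\le[27\mu(O)+5]/8$ for every monomial, and $(q^*,Wq^*)\le8.42$.

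With (4), the last three terms of (5) contribute to $\Delta H$ at least

$$\frac{F_{11}+F_{02}}8\Big(\frac Q8-\frac32\Big)+\frac{0.79\,Q-8.42-0.64}{32}-\frac{0.02}8(Q+10)\ \ge\ 0.025\,Q-0.344 .\tag{6}$$

It remains to treat the second term of (5). For a bond $e$, let $S_e$ be the sum of the four spins on the two triangles containing $e$. The term with $i=1$ contributes $\frac1{32}\sum\psi_nS_eS_{e'}$ to $H$. The sum runs over ordered pairs of horizontal bonds whose midpoints lie on a common vertical line, $2|n|$ rows apart. The Fourier coefficients $\psi_n$ are nonnegative, and (3) gives

$$0.2862\le\psi_0\le0.289,\qquad \eta:=\sum_n|n|\psi_n<0.001 .$$

Let $X_i$ be $\frac14\sum S_e^2$ over bonds parallel to $e_i$, minus its value for $\sigma^*$.

We bound $X_i$ with the string picture of Refs. [2,8]. A related count for a short-range model on odd tori appears in Ref. [9]. Number the rows from $-L$ to $L$, and start a string at each of the $L$ bottom bonds. From a satisfied horizontal bond, the string enters the triangle above and crosses its frustrated side. It then continues to the horizontal bond of the next triangle.

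A string is *broken* if its first bond is frustrated, if it leaves through a slanted side, or if it enters a triangle with three equal spins. The number $b_1$ of broken strings is at most $\delta$. Unbroken strings are disjoint and keep their order. Each makes $2L$ half-steps to the left or right, and $|S_e|=2$ wherever it turns. It must turn, because its ends are less than $L$ apart horizontally.

Call a turn *simple* if it is the only turn of an unbroken string. If that string runs from abscissa $x_0$ to $x_1$, the turn lies in row $\pm(x_1-x_0)$, at abscissa $\frac12(x_0+x_1\pm L)$. Order preservation gives $|x_1-x_0|\le b_1$. It also shows that distinct simple turns lie on distinct vertical lines.

Call $e$ *odd* if one or three of its four sites belong to $\Lambda$. Then $S_e^2\ge1$, with equality for $\sigma^*$. Each of the $2L+1$ vertical lines through the top side carries two odd bonds, with row numbers of opposite sign and modulus $L$ or $L+1$. The two remaining odd bonds lie on lines where no other $S_e$ is nonzero.

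Write $S=S^0+S^1$, where $S^0$ is supported on the odd bonds and the simple turns. Let $X_1'=\frac14\sum(S^1_e)^2$. For $\sigma^*$ there are $L$ simple turns and $S^1=0$. Every unbroken string without a simple turn adds at least 2 to $X'_1$. Therefore

$$X_1+b_1\ge X_1'/2\ge0 .\tag{7}$$

The off-diagonal part of $\sum\psi_nS_eS_{e'}$ has three pieces.

- Since $S^1$ is even-valued and $|S|\le4$, the terms involving $S^1$ total at most $16\eta X_1'$ in modulus.
- There are at most $L-b_1$ simple turns. Each has $|n|\ge(L-b_1)/2$ relative to the odd bonds on its line. As $\psi_n\le\eta/(2|n|)$, these terms total at most $24\eta$.
- Pairs of odd bonds total at most $18(2L+1)\eta/(2L)\le21\eta$.

The same holds in the other two directions and for $\sigma^*$. Put $X=\sum X_i$ and $b=\sum b_i\le3\delta$. The second term of (5) then contributes at least $\psi_0X/8-\eta(X+b)-270\eta/32$ to $\Delta H$. Adding the other terms gives

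$$\Delta H\ge0.45\,\delta+0.034\,(X+b)+0.025\,Q-0.353 .\tag{8}$$

This exceeds $0.02$ whenever $\delta\ge1$.

For $\delta=0$, erasing the frustrated bonds leaves a lozenge tiling [10], which determines $\sigma$ up to sign. The tiling is a stack of cubes in an $L\times L\times L$ box. The four states of Theorem 1 correspond to the empty and the full box.

The strings of direction $i$ bound the $L$ slices perpendicular to the $i$th axis, and $X_i$ is their total number of turns minus $L$. A slice has one turn if it is empty or full. It has two if it is a rectangle with exactly one side $L$, and at least three otherwise. Each position where a cube can be added or removed is an interior site with $|q_x|=1$. For a stack that is neither empty nor full there are two cases.

1. *The stack is invariant along an axis.* Its cross-section has at least three turns, or it has two and the stack is invariant along a second axis. Either way $X\ge2L\ge8$. One cube can be added and one removed, so $Q\ge5$.
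2. *The stack is not invariant along any axis.* Then each $X_i\ge2$, since $X_i\le1$ forces invariance. If only one cube is removable, the stack is a cuboid with all sides below $L$, and three cubes can be added. The same applies to its complement. So there are at least four such positions, and $X\ge6$, $Q\ge7$.

In both cases (8) exceeds $0.02$. This identifies the ground states and the gap.

For the last assertion put $t=1+\delta+X+b$. For excited states, (8) and the gap give $t\le C\Delta H$. We show $d(\sigma)\le CLt$, and may assume that $t/L$ is small.

Call a site *regular* if $\sigma$ agrees with a stripe on it and its six neighbours. For interior sites this means that $S_e=0$ on all six bonds. Adjacent regular sites have the same stripe, since they share a rhombus, which determines it. Call the endpoints of bonds with $S^1_e\ne0$, and of frustrated boundary bonds, *exceptional*. By (7) there are $O(t)$ of them. Every other irregular interior site belongs to a simple turn, and so lies within $t$ rows of a main diagonal.

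The diagonals cut $\Lambda$ into six triangles. Remove the boundary sites and strips of width $t+1$ along the diagonals. In each remaining triangle, all but $O(t)$ lattice lines avoid exceptional sites and are regular throughout. Such lines exist within $O(t)$ of each side. They meet one another, and every regular line longer than $Ct$ meets one of them. So each triangle carries a single stripe outside $O(Lt)$ sites.

This stripe is not parallel to the outer side, because almost all boundary bonds are satisfied. It is therefore parallel to exactly one radial side. A regular line parallel and close to that side consists of frustrated bonds, so no string of that direction crosses it. The strip along that side thus has no simple turns, except within $O(t)$ of its ends. A transversal regular line then joins the two adjacent triangles, and their stripes coincide.

The six triangles are thereby paired into three rhombi, in one of two ways, each striped along its short diagonal. This is a pattern of $\mathcal P_+\cup\mathcal P_-$, and Theorem 1 follows. ∎

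We turn to positive temperatures. Free energies of differently oriented domains must be compared up to an error proportional to their perimeter. For $r^{-3}$ couplings the direct estimate loses a logarithm. We remove it by using the fact that the thermal average of $q$ vanishes in every stripe phase. The induction on the size of excitations follows the ideas of Refs. [5,11,12].

Place $\Lambda$ on a torus of large even side and periodize the interactions. The side tends to infinity at the end, and no constant depends on it. Let $\omega$ range over all functions from the torus to $\{-1,0,1\}$, and let $|\omega|$ count the nonzero spins. The six stripes and the zero configuration are the *phases*. Regular sites are now defined with all seven phases, and $\partial\omega$ is the set of irregular sites.

We use a family of auxiliary energies $H_R$, with couplings

$$v_R=v-u^2(\theta_Rv),\qquad \theta_R(x)=\min\{1,\max\{0,|x|/R-1\}\}.$$

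Here $R_*\le R\le R_\infty=\max\{R_*,3L\}$, and $R_*$ is a large constant. On array configurations $H_{R_\infty}$ tends to $H$ as the torus grows, because $q$ is supported in a set of diameter $2L+2$. Since $v-u^2v=O(|x|^{-5})$, the function $\rho(x)=(1+|x|)^{-3}(1+|x|/R)^{-2}$ satisfies

$$|v_R|\le C\rho,\qquad \rho*\rho\le C\rho,\qquad \sum_x(1+|x|)\rho(x)\le C\log R .$$

Lemma 1, (3) and (4) give $F\ge F_{10}u+p/4$. The modification changes $F$ by $O(u^2/R)$, and $u^2\le p/3$, so the inequality survives with $p/5$. For spins $\pm1$ on the whole torus, $(\sigma,u\sigma)\ge0$ and $(\sigma,p\sigma)=\frac1{16}\sum S_e^2$. Hence, for any stripe $\tau$,

$$H_R(\sigma)-H_R(\tau)\ge|\partial\sigma|/80 .\tag{9}$$

Put $n_j=2^jn_0$ and $r_j=n_j^2$, with $n_0$ a large constant. Two sites are *$r$-linked* if their graph distance is at most $r$. A *$j$-cluster* is an $r_j$-connected set whose $r_i$-components have more than $n_i$ sites for every $i<j$.

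**Lemma 2.** *(a) Let $\Gamma$ be an $r_j$-component of $\partial\omega$ with $|\Gamma|\le n_j$. Within distance $r_j/2$ of $\Gamma$, $\omega$ agrees with one phase except at $|\Gamma|^2$ or fewer sites, all within $3n_j$ of $\Gamma$.*

*(b) At most $C^n$ configurations have as $\partial\omega$ a $j$-cluster of $n$ sites containing a given site.*

*Proof.* (a) In lattice coordinates, at most $|\Gamma|$ rows and $|\Gamma|$ columns meet $\Gamma$. Take a box of half-side $n_j+1$ centred within $r_j/2$ of $\Gamma$. Its other rows and columns form a connected grid of regular sites, which carries one phase. Neighbouring boxes carry the same phase, and the set of centres is connected. A site that disagrees with this phase lies in a row and in a column meeting $\Gamma$, and its box meets $\Gamma$.

(b) The cluster has a spanning tree with edges at most $r_j$ long, fewer than $n/n_i$ of which are longer than $r_i$. So $\sum\log(1+\text{length})\le Cn$. There are at most $4^n$ ordered trees. Since $\sum_x(1+|x|)^{-3}<\infty$, there are at most $C^n$ choices of edge vectors. The spins on the cluster and the phases of the at most $6n$ complementary components then determine $\omega$. ∎

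An *island of level $j$* is a configuration $\gamma$ of spins $\pm1$ for which $\partial\gamma$ is a $j$-cluster with $1\le|\partial\gamma|\le n_j$. It differs from a stripe $\tau_\gamma$ on a set $I_\gamma$ with $|I_\gamma|\le|\partial\gamma|^2$. It *fits* in $\omega$ if $\partial\gamma$ is farther than $r_j$ from $\partial\omega$ and $\omega=\tau_\gamma$ within $r_j/2$ of $\partial\gamma$. Two islands *conflict* if their clusters are within distance $r_j$.

For a family $\mathcal I$ of fitting, nonconflicting islands, let $\omega\vee\mathcal I$ be $\omega$ with each $\gamma$ inserted on $I_\gamma$. Summing over such families of level $j$, define

$$G_0=\beta H_R,\qquad e^{-G_{j+1}(\omega)}=\sum_{\mathcal I}e^{-G_j(\omega\vee\mathcal I)} .\tag{10}$$

These functions are invariant under translations, rotations and spin reversal.

Let $\nabla_yf$ be the largest change of $f$ caused by changing the spin at $y$. Let $\Delta_xf(\omega)$ be the change of $f$ when $\omega_x$ is set to a prescribed value. We say that $V$ has *surface constant* $\lambda$ if there is a number $f$ with $\big|V(\omega)-f|\omega|\big|\le\lambda|\partial\omega|$ for all $\omega$.

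For large $\beta$, we prove by induction on $j$, simultaneously for all $R$:

- **(A)** $\nabla_y\Delta_xG_j\le\kappa_j\rho(x-y)$, where $\kappa_j\le2\kappa_0$ and $\kappa_0=C\beta$.
- **(B)** $V_j=G_j-\beta H_R$ has surface constant 1.

Both hold for $j=0$. Suppose they hold up to level $j$, and let an island $\gamma$ of this level fit in $\omega$. By (9) and (B), $G_j(\gamma)-G_j(\tau_\gamma)\ge(\beta/80-1)|\partial\gamma|$. By (A), replacing the background $\tau_\gamma$ by $\omega$ changes this difference by at most $C\beta|I_\gamma|/r_j\le C\beta|\partial\gamma|/n_0$. Thus

$$e^{G_j(\omega)-G_j(\omega\vee\gamma)}\le w(\gamma):=e^{-\beta|\partial\gamma|/100}.\tag{11}$$

Since $|\partial\gamma|\ge2^j$, Lemma 2(b) gives $\sum_{\partial\gamma\ni x}w(\gamma)\le\varepsilon_j^2$, where $\varepsilon_j=e^{-2^j\beta/400}$.

Anchor each island at one site of its cluster. Below, "near" means within distance $Cn_jr_j$.

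**Lemma 3.** *Give each family $\mathcal I$ the weight $e^{-G(\omega\vee\mathcal I)}\prod_{\gamma\in\mathcal I}t_\gamma$, with $0\le t_\gamma\le t\le1$, and let $E_\omega$ be the expectation. Suppose $G$ satisfies (A), and satisfies (11) whenever $t_\gamma>0$. For functions $f,g$ evaluated at $\omega\vee\mathcal I$,*

$$\nabla E_\omega f\le\nabla f+\varepsilon_j\,\rho*\nabla f,\qquad |\mathrm{Cov}_\omega(f,g)|\le\varepsilon_j(\nabla f,\rho*\nabla g).\tag{12}$$

*If $\nu(\mathcal I)$ depends only on islands anchored near $x$, and changes by at most 1 with each, then $\nabla_yE_\omega\nu\le t\varepsilon_j\rho(x-y)$.*

*Proof.* We use Dobrushin's comparison theorem [13]. Let two laws on a finite product space have single-site conditional kernels that differ at $x$ by at most $B_x$ in total variation. Let a change at $y$ alter the first kernel at $x$ by at most $D_{xy}$, with $\sup_x\sum_yD_{xy}<1$. Then the expectations of $f$ differ by at most $(\nabla f,(1-D)^{-1}B)$.

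The variable at $x$ is the island anchored there, or the empty value. For arbitrary values of these variables, insert only those islands that fit and conflict with no other. The kernel at $x$ gives weight 1 to the empty value. Each allowed island gets $t_\gamma$ times its Boltzmann ratio, and the others get zero.

Let $\Pi$ denote any factor $C(\beta r_j)^C$, so that $\Pi\varepsilon_j\le1$ for large $\beta$. Changing $\omega_y$, or the variable at $y$, alters $\omega\vee\mathcal I$ only near $y$. If $x$ is not near $y$, the allowed islands at $x$ are unchanged, and by (A) their energies change by at most $\Pi\rho(x-y)$. If $x$ is near $y$, then $1\le\Pi\rho(x-y)$. By (11), both $D_{xy}$ and the $B_x$ caused by a change of $\omega_y$ are at most $t\Pi\varepsilon_j^2\rho(x-y)$. Hence $(1-D)^{-1}\le1+\Pi\varepsilon_j^2\rho$, which proves the claim about $\nu$.

As a function of the island at $x$, $f(\omega\vee\mathcal I)$ oscillates by at most $\Pi(\rho*\nabla f)_x$. At fixed $\mathcal I$, a change of $\omega_y$ alters it by at most $\nabla_yf$, unless an island is anchored near $y$. That event has probability at most $\Pi\varepsilon_j^2$, and the change is then at most $\Pi(\rho*\nabla f)_y$. The comparison theorem now gives the first bound in (12).

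For the second, tilt the law by $e^{sg}$. For small $s$ this gives $B\le|s|\Pi\varepsilon_j^2\,\rho*\nabla g$. Differentiate at $s=0$. ∎

To propagate (A), let $\omega'$ be $\omega$ with the spin at $x$ set to a prescribed value. Let $\mathcal N$ be the event that no island is anchored near $x$. Its probability is at least $\frac12$, and on it the same families are allowed for $\omega$ and $\omega'$. Therefore

$$\Delta_xG_{j+1}(\omega)=\int_0^1E^s_\omega[\Delta_xG_j]\,ds+\log P_{\omega'}(\mathcal N)-\log P_\omega(\mathcal N).$$

Here $E^s$ uses $G=G_j+s\Delta_xG_j$, with $t_\gamma=0$ near $x$ and $t_\gamma=1$ elsewhere. This $G$ is a convex combination of $G_j(\omega)$ and $G_j(\omega')$, so Lemma 3 applies. We obtain $\kappa_{j+1}\le(1+C\varepsilon_j)\kappa_j$, and (A) persists.

For (B) we need one more observation.

**Lemma 4.** *Let $\varphi_x(\omega)$ equal a common value $f$ at every stripe and every $x$, and vanish at $\omega=0$. If $\nabla_{x+z}\varphi_x\le g(z)$, then*

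$$\sum_x\big|\varphi_x(\omega)-f\,\mathbf 1_{\omega_x\ne0}\big|\le C|\partial\omega|\sum_z(1+|z|)g(z).$$

*Proof.* Compare $\omega$ with the phase at $x$ if $x$ is regular. Otherwise compare it with any phase that agrees with $\omega_x$. If they disagree at $x+z$, a fixed shortest path from $x$ to $x+z$ meets $\partial\omega$. For each $z$ this happens for at most $C(1+|z|)|\partial\omega|$ sites $x$. ∎

The hypothesis on $f$ holds for any $\varphi_x$ that is covariant under translations and rotations and even under spin reversal. These symmetries act transitively on pairs of a site and a stripe.

First vary the level. For $i\le j$, let $E^t$ be the expectation at level $i$ with all $t_\gamma=t$. Then

$$V_{i+1}-V_i=-\sum_x\int_0^1\frac{dt}t\,E^t_\omega\sum_{\gamma\in\mathcal I}\frac{\mathbf 1_{x\in\partial\gamma}}{|\partial\gamma|}.$$

By Lemmas 3 and 4,

$$V_{i+1}-V_i\ \text{ has surface constant }\ C\varepsilon_i\log R .\tag{13}$$

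Next vary $R$, for $i\le j+1$. We have $\partial_RH_R=\sum J(x-y)q_xq_y$, where $|J|\le CR^{-4}$ and $J$ is supported on $R\le|x-y|\le2R$. Insert the islands of levels $i-1,\dots,0$ into $\omega$ successively, according to (10). Let $\bar q_x(\omega)$ and $\Sigma_{xy}(\omega)$ be the resulting mean and covariance of $q$. Then

$$\partial_RV_i=\beta\sum_{x,y}J(x-y)\big[\bar q_x\bar q_y+\Sigma_{xy}-q_x(\omega)q_y(\omega)\big].$$

Iterate (12), using $\rho*\rho\le C\rho$ and the law of total covariance. This gives

$$\nabla_z\bar q_x\le C\rho(x-z),\qquad \nabla_z\Sigma_{xy}\le C\min\{\rho(x-y),\ \rho(x-z)+\rho(y-z)\}.$$

The three terms of $\partial_RV_i$ are estimated as follows.

- If $\omega$ is a stripe, symmetry makes the mean spin proportional to that stripe. Since $u$ annihilates stripes, $\bar q_x=0$ in every phase. Lemma 4 gives $\sum|\bar q_x|\le C|\partial\omega|\log R$. So the first term is at most $C\beta R^{-2}|\partial\omega|\log R$.
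- On the support of $J$ we have $\rho(x-y)\le CR^{-3}$, and hence $\sum_z(1+|z-x|)\nabla_z\Sigma_{xy}\le C$. Lemma 4, applied to $\sum_yJ(x-y)\Sigma_{xy}$, gives the second term the surface constant $C\beta R^{-2}$.
- The field $q(\omega)$ is supported on $\partial\omega$, so the third term is at most $C\beta R^{-2}|\partial\omega|$.

Integrating over $R$, we find for all $R\ge R'$ that

$$V_i\big|_R-V_i\big|_{R'}\ \text{ has surface constant }\ C\beta\,(\log R')/R' .\tag{14}$$

Now pass from $V_0=0$ to $V_{j+1}$. Make the step from level $i$ to level $i+1$ at cutoff $\min\{R,1/\varepsilon_i\}$. Raise the cutoff between the steps, and finally to $R$. By (13) and (14), the total surface constant is at most $C\beta\sum_i\varepsilon_i\log(1/\varepsilon_i)$, which is below 1 for large $\beta$. This closes the induction.

To prove Theorem 2, take $R=R_\infty$ and let $j_*$ be the least index with $r_{j_*}\ge3L$. Given an array configuration $\sigma$, erase for $j=0,\dots,j_*-1$ all $r_j$-components of the irregular set with at most $n_j$ sites, using Lemma 2(a). The rim of $\Lambda$ is never erased, because it is connected and has at least $6L>n_j$ irregular sites. Each step is the inverse of the insertion in (10).

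The remainder $\omega$ thus has probability proportional to $e^{-G_{j_*}(\omega)}$, and $\partial\omega$ is a $j_*$-cluster containing the rim. The ground state $\sigma^*$ is itself a possible remainder. By (B),

$$P(\omega)\le\exp\big[-\beta\Delta H(\omega)+|\partial\omega|+CL\big].$$

By (8), $|\partial\omega|\le C(L+\Delta H)$. Lemma 2(b) then gives $\sum_\omega P(\omega)e^{\beta\Delta H/2}\le e^{CL}$ for large $\beta$.

Put $\lambda=c\beta/L$ with $c$ small. Theorem 1 gives $\lambda d(\omega)\le\beta\Delta H(\omega)/2$. Also $d(\sigma)\le d(\omega)+\sum_\gamma|I_\gamma|$, where the sum runs over the erased islands. By (11), given the higher levels, any prescribed islands of level $j$ all occur with probability at most $\prod w(\gamma)$. Since $|I_\gamma|\le3L|\partial\gamma|$,

$$E\prod_{\gamma\in\mathcal I}e^{\lambda|I_\gamma|}\le\exp\sum_{\gamma:\,\partial\gamma\subset\Lambda}w(\gamma)\big(e^{\lambda|I_\gamma|}-1\big)\le e^{N\lambda\varepsilon_j}.$$

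The product over all levels is at most $e^{CL}$. This proves (2).

Markov's inequality then gives $\langle d^2\rangle\le CT^2N^2$. Every pattern in $\mathcal P_\pm$ has $|m^\alpha|=\frac13+O(1/L)$, and the remaining claims follow. ∎

Finally we consider the cluster method. A step of the algorithm of Ref. [1] selects the up or the down triangles and freezes bonds in them independently, following Ref. [14]. Each satisfied bond is frozen with probability $\frac12(1-e^{-4\beta})$. A cluster of sites joined by frozen bonds is then flipped, subject to a Metropolis test for the longer-range couplings. The next result covers both the Swendsen–Wang and the Wolff form.

**Theorem 3.** *Consider any Markov chain that preserves the Gibbs measure of (1) and has steps of the following form. It selects one type of triangle and freezes bonds independently in these triangles, each satisfied bond with probability at least $\frac14$. It then flips a union of clusters chosen by any rule. For small enough $T_0$, all $T\le T_0$ and large $L$, its mixing time is at least $e^{cL}$.*

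*Proof.* Let $\mathcal S_\pm$ be the set of configurations within Hamming distance $N/100$ of $\mathcal P_\pm$. For large $L$ these sets are disjoint, and by symmetry they are equally likely. By (2), the complement of their union has probability at most $e^{-L}$ if $T_0$ is small.

There are $3L^2$ selected triangles. All but $O(L)$ of them contain a bond that is satisfied in every pattern of $\mathcal P_+$ and frustrated in every pattern of $\mathcal P_-$. For $\sigma\in\mathcal S_+$, at least $2.8L^2$ of these bonds are satisfied. By Hoeffding's inequality, at least $0.6L^2$ of them are frozen, except with probability $e^{-cL^2}$.

Frozen bonds remain satisfied after the flip, and each site lies in at most three selected triangles. The new configuration then differs from every pattern of $\mathcal P_-$ at $0.2L^2$ or more sites, so it is not in $\mathcal S_-$.

The stationary flow out of $\mathcal S_+$ is therefore at most $e^{-L}+e^{-cL^2}$. For a set of probability at most $\frac12$, the mixing time is at least that probability divided by four times the flow out of the set [15]. This proves the theorem. ∎

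The families $\mathcal P_+$ and $\mathcal P_-$ have the same staggered magnetizations up to $O(1/L)$. Those observables therefore cannot tell which family a run is trapped in.

In conclusion, the ground states of hexagonal arrays of Ising dipoles have been determined for all $L\ge4$, which proves the picture found numerically in Ref. [3]. Three-domain long-range order persists at low temperature, uniformly in the size. This rules out a line of critical points extending to zero temperature, and it makes plaquette cluster dynamics exponentially slow. The threshold $T_0$ is not computed, and the method gives a value far below $0.18$. The efficiency measured in Ref. [1] above the transition is thus not contradicted. A proof that the transition is unique and of first order, as the simulations of Ref. [2] indicate, is still missing.
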